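\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{claim}{Claim}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\hP}{\widehat P}

\title[Uniqueness of the measure of maximal entropy]{Uniqueness of the measure of maximal entropy near area-preserving skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bunched skew products over a transitive Anosov diffeomorphism, whose fibers are closed surfaces and whose fiber maps preserve area. No hyperbolicity or domination is assumed along the fibers. We construct a $C^2$-open set of diffeomorphisms, containing a $C^\infty$-dense set of these skew products, in which every smooth map has exactly one measure of maximal entropy. This measure is Bernoulli and has full support. For every map in the same open set, the whole manifold is a homoclinic class.
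\end{abstract}

\maketitle

\section{Introduction}

Every $C^\infty$ diffeomorphism of a closed manifold has a measure of maximal entropy \cite{New}. This measure is unique for transitive Anosov diffeomorphisms \cite{Bow}, and for transitive $C^\infty$ surface diffeomorphisms with positive entropy \cite{BCS}. In higher dimensions, the number of such measures for a typical system is unknown, even under partial hyperbolicity.

Much is known when the center is one-dimensional. Uniqueness holds for some systems derived from Anosov \cite{BFSV}. For circle extensions of Anosov diffeomorphisms in dimension three, however, Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{RHTU} showed that a typical system has finitely many ergodic measures of maximal entropy, and \emph{at least two}. See also \cite{BFT,MP}.

With a two-dimensional center, the center dynamics may contain elliptic islands and homoclinic tangencies. Uniqueness has been proved for special deformations of Anosov systems \cite{CFT}. For skew products with surface fibers, Obata and Poletti \cite{OP} obtained generic positivity of the integrated fiber exponent in the conservative case. Marin, Poletti and Veiga \cite{MPV} obtained finiteness of the measures of maximal entropy in certain classes. Here we settle the question of typical uniqueness for bunched area-preserving skew products. The answer is the opposite of the one for circle fibers.

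Let us fix the setting. Let $g$ be a transitive $C^\infty$ Anosov diffeomorphism of a closed connected manifold $B$, with $\|Dg|_{E^s}\|,\|Dg^{-1}|_{E^u}\|\le\nu<1$. Let $N$ be a closed connected oriented Riemannian surface of area one, and set $M=B\times N$. For $2\le r\le\infty$, let $\Sk^r$ be the space of $C^r$ diffeomorphisms
\[
f(x,y)=(g(x),f_x(y))
\]
of $M$ such that
\begin{enumerate}
\item[(a)] each $f_x$ preserves the area form;
\item[(b)] $f$ is bunched: $\nu\,\sup_{x,y}\|Df_x(y)\|^2<1$.
\end{enumerate}
These maps and their perturbations have a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$ with $\dim E^c=2$. We say that an ergodic measure, or a periodic point, is of \emph{saddle type} if one of its center exponents is positive and the other is negative.

The product $g\times\mathrm{Id}$ belongs to $\Sk^\infty$ and has uncountably many ergodic measures of maximal entropy. Our first theorem shows that any such multiplicity can be removed, in a way that survives dissipative perturbations and perturbations which are not skew products.

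\begin{theorema}
There is an open set $\cU\subset\Diff^2(M)$ such that $\cU\cap\Sk^r$ is dense in $\Sk^r$ for every $2\le r\le\infty$, and every $f\in\cU$ has the following properties.
\begin{enumerate}
\item $\htop(f)>\htop(g)$.
\item $f$ has at most one measure of maximal entropy, and exactly one if $f$ is $C^\infty$. This measure is of saddle type, Bernoulli and fully supported.
\item The same holds for the equilibrium states of any H\"older function $\psi$ with $\max\psi-\min\psi<\htop(f)-\htop(g)$.
\end{enumerate}
\end{theorema}

The uniqueness comes from a description of the homoclinic relations.

\begin{theoremb}
Let $f\in\cU$. For any two periodic points $q,q'$ of saddle type, $W^u(q)$ and $W^s(q')$ have a transverse intersection. The homoclinic class of these points is $M$, and $f$ is topologically mixing.
\end{theoremb}

For robust transitivity of symplectic perturbations of products, obtained with blenders, see \cite{NP}.

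Most of our work goes into showing that a generic $f\in\Sk^r$ expands every center direction on average. For random products of diffeomorphisms, this property was used by Dolgopyat and Krikorian \cite{DK} and by DeWitt and Dolgopyat \cite{DD} to control stable manifolds and iterates of curves. We adapt their ideas in Section \ref{s.homoclinic}.

There are two obstructions to expansion on average. The first is a contracted center direction which is invariant under unstable holonomies. When the fiber dynamics is uniformly hyperbolic, Crovisier, Obata and Poletti \cite{COP} removed it by perturbing independently over several heteroclinic points, using more conditions than the dimension of the fiber. We use both this count and their way of placing perturbations. In our setting the direction is only measurable, so we make the count at a finite time with random parameters, in the manner of Tsujii \cite{Ts}.

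The second obstruction is a measure on the projectivized tangent bundle of $N$ which is invariant under all holonomies. We remove it by showing that, after a sequence of independent perturbations, any such measure has a continuous density.

\begin{remark}
Condition (a) cannot be dropped from the density statement. The product of $g$ with a Morse--Smale diffeomorphism close to the identity has several measures of maximal entropy, and so do its perturbations. Condition (b) provides differentiable holonomies. The class $C^\infty$ is needed only for existence.
\end{remark}

Section \ref{s.prelim} collects the results that we quote. Section \ref{s.A} reduces both theorems to Propositions \ref{p.dense} and \ref{p.class}. The first of these is proved in Sections \ref{s.random} and \ref{s.dense}, and the second in Section \ref{s.homoclinic}.

\section{Preliminaries}\label{s.prelim}

We write $\mu$ for the measure of maximal entropy of $g$, and $m=\mu\times\mathrm{area}$. Every $f\in\Sk^2$ preserves $m$. Let $Y=\mathbb PTN$, with its natural volume. A diffeomorphism of $N$ and its action on $Y$ are denoted by the same letter. The constants $C,c>0$ may change from line to line.

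\subsection{Holonomies}\label{ss.hol}

For $f\in\Sk^2$ put $f^n_x=f_{g^{n-1}x}\circ\dots\circ f_x$. If $x'\in W^s(x)$, respectively $x'\in W^u(x)$, the strong foliations induce the holonomies
\begin{equation}\label{e.hol}
H^s_{x,x'}=\lim_{n\to\infty}(f^n_{x'})^{-1}\circ f^n_x,\qquad
H^u_{x,x'}=\lim_{n\to\infty}f^n_{g^{-n}x'}\circ(f^n_{g^{-n}x})^{-1}.
\end{equation}
Suppose that the leafwise distance from $x$ to $x'$ is bounded. By (b), the convergence is then exponentially fast in $C^1$, locally uniformly in $f$ (see \cite{Br,COP}). The $C^2$ norms of the approximations grow at most exponentially. By interpolation, these holonomies are bounded in $C^{1+\alpha}$ for some $\alpha\in(0,1)$. They preserve the area form.

Condition (b) also says that the fibration is $2$-normally hyperbolic and center bunched. By \cite{HPS}, any diffeomorphism $f'$ which is $C^2$-close to $f$ is dynamically coherent and leaf conjugate to $f$. Its center, center-stable and center-unstable leaves are $C^2$. The center leaves are indexed by $x\in B$, and are graphs over $N$ which depend continuously on $(x,f')$ in the $C^2$ topology.

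We identify each center leaf with $N$ by projection. Then $f'$ becomes a skew product $(g(x),f'_x(y))$, with $f'_x\in\Diff^2(N)$ continuous in $(x,f')$. The strong unstable foliation is $C^1$ inside center-unstable leaves \cite{PSW}, and $H^u_{x,x'}$ depends continuously on $(x,x',f')$ in the $C^1$ topology \cite{Sag}. Thus, if $\gamma$ is a $C^1$ curve in a center leaf, the union $W^{uu}_\rho(\gamma)$ of the strong unstable discs of radius $\rho$ centered on $\gamma$ is an immersed $C^1$ manifold. It varies continuously with $(\gamma,f')$ in the $C^1$ topology.

\subsection{Plaques and $u$-states}\label{ss.plaques}

Fix a Markov partition for $g$ with small rectangles. A \emph{plaque} $P$ is an unstable slice of a rectangle. It carries a probability $\mu_P$, the normalized Margulis measure. The following facts come from the coding of $\mu$ by the Parry measure \cite{Bow}.
\begin{enumerate}
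\item[(P1)] $\mu$-almost every point lies in a single plaque, and the $\mu_P$ disintegrate $\mu$. Within a rectangle, stable holonomy sends $\mu_P$ to $\mu_{P'}$.
\item[(P2)] $g_*\mu_P$ is a finite convex combination of measures $\mu_{P'}$ with $P'\subset g(P)$, and $g^n_*\mu_P\to\mu$.
\item[(P3)] Every ball of radius $\rho$ has $\mu_P$-measure at most $C\rho^c$.
\end{enumerate}

Let $f$ belong to $\Sk^2$ or be close to it. It induces a map $\hat f$ of $B\times Y$. Set
\[
\varphi(x,y,[v])=\log\frac{\|Df_x(y)v\|}{\|v\|},\qquad S_n=\sum_{k=0}^{n-1}\varphi\circ\hat f^k .
\]
For $x\in P$ and $w\in Y$, the set $\hP=\{(x',H^u_{x,x'}w):x'\in P\}$ is a \emph{lifted plaque}. We write $\mu_{\hP}$ for the lift of $\mu_P$ to $\hP$. These measures form a compact family which depends continuously on $f$. By (P2), $\hat f_*\mu_{\hP}$ is a convex combination of them.

\begin{definition}
A \emph{$u$-state} is an $\hat f$-invariant probability which is an average of measures $\mu_{\hP}$. Its \emph{exponent} is the integral of $\varphi$. We say that $f$ is \emph{expanding on average} if every $u$-state has positive exponent.
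\end{definition}

By (P2), every $u$-state projects to $\mu$. If $f_n\to f$, any limit of $u$-states of $f_n$ is a $u$-state of $f$. The same definitions apply to $f^{-1}$, with stable slices as plaques.

We will use the invariance principle of Avila and Viana. It applies because $\mu$ has full support and local product structure.

\begin{theorem}[\cite{AV}, Theorem D and Proposition 4.8]\label{t.AV}
Let $f\in\Sk^2$, let $Z$ be $N$ or $Y$, and let $\eta$ be an invariant probability on $B\times Z$ which projects to $\mu$. Assume one of the following.
\begin{enumerate}
\item All Lyapunov exponents along $Z$ vanish $\eta$-almost everywhere.
\item The conditional measures $\eta_x$ are invariant under stable and unstable holonomies between the points of a set of full $\mu$-measure.
\end{enumerate}
Then $\eta$ has a continuous disintegration $(\eta_x)_{x\in B}$ which is invariant under all stable and unstable holonomies.
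\end{theorem}

\subsection{Entropy and hyperbolic measures}

The Abramov--Rokhlin formula, with the Ruelle inequality and the Pesin formula for random diffeomorphisms, gives the next statement (see \cite{Liu}).

\begin{theorem}\label{t.entropy}
For $f$ in or near $\Sk^2$, every ergodic measure with entropy larger than $\htop(g)$ is of saddle type. If $f\in\Sk^2$ and $m$ is ergodic with largest center exponent $\lambda^+$, then $h_m(f)=\htop(g)+\lambda^+$.
\end{theorem}

For a hyperbolic periodic orbit $\cO$, the \emph{homoclinic class} is the closure of the set of transverse intersections of $W^u(\cO)$ and $W^s(\cO)$. An ergodic hyperbolic measure is \emph{homoclinically related} to $\cO$ if, for almost every $z$, the Pesin manifolds $W^u(z)$ and $W^s(z)$ have transverse intersections with $W^s(\cO)$ and $W^u(\cO)$, respectively.

\begin{theorem}[\cite{Ka}; see \cite{ACW} and \cite{BCS}, Section 2]\label{t.katok}
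Let $\eta$ be an ergodic hyperbolic measure of a $C^2$ diffeomorphism. Then $\eta$ is homoclinically related to a hyperbolic periodic orbit $\cO$ of the same index. For $\eta$-almost every $z$, any $C^1$ disc with a transverse intersection with $W^s(z)$ also has one with $W^s(\cO)$, and likewise for unstable manifolds. If $\eta$ has positive entropy, there are horseshoes with entropy arbitrarily close to that of $\eta$.
\end{theorem}

The following criterion is \cite[Corollary 3.3]{BCS}. It holds in every dimension by the coding of Ben Ovadia \cite{BO}; see also \cite{BCS2}.

\begin{theorem}\label{t.BCS}
Let $\cO$ be a hyperbolic periodic orbit of a $C^2$ diffeomorphism, and let $\psi$ be H\"older. At most one ergodic hyperbolic equilibrium state of $\psi$ is homoclinically related to $\cO$. Its support is the homoclinic class of $\cO$. It is Bernoulli if the class has period one, that is, if $W^u(q)$ and $W^s(q')$ have a transverse intersection for all $q,q'\in\cO$.
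\end{theorem}

\section{Proof of Theorems A and B}\label{s.A}

Call $f\in\Sk^2$ \emph{good} if both $f$ and $f^{-1}$ are expanding on average and $m$ is ergodic for every iterate $f^k$, $k\ge1$.

\begin{proposition}\label{p.dense}
For every $2\le r\le\infty$, the good maps contain a residual subset of $\Sk^r$.
\end{proposition}

\begin{proposition}\label{p.class}
If $f$ is good, then $m$ is of saddle type. Moreover, every diffeomorphism in a $C^2$-neighborhood of $f$ has periodic points of saddle type and satisfies the conclusions of Theorem B.
\end{proposition}

\begin{proof}[Proof of Theorems A and B assuming these propositions]
Let $f$ be good. By Theorem \ref{t.entropy}, $h_m(f)>\htop(g)$. By Theorem \ref{t.katok}, $f$ has a horseshoe with entropy larger than $\htop(g)$. Choose an open neighborhood of $f$ in $\Diff^2(M)$ on which this horseshoe persists and on which Section \ref{ss.hol} and Proposition \ref{p.class} apply. Let $\cU$ be the union of these neighborhoods over all good $f$. Since $\Sk^r$ is a Baire space, Proposition \ref{p.dense} gives the density of $\cU\cap\Sk^r$. Theorem B and item (1) hold by construction.

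Now let $f\in\cU$ and let $\psi$ be as in item (3); item (2) is the case $\psi=0$. An ergodic equilibrium state has entropy at least
\[
\htop(f)-(\max\psi-\min\psi)>\htop(g),
\]
so it is of saddle type. It is therefore homoclinically related to a periodic orbit of saddle type. By Theorem B and the inclination lemma, it is related to all of them. Theorem \ref{t.BCS} shows that there is at most one such measure, and that it is Bernoulli and fully supported. Almost every ergodic component of an equilibrium state is an equilibrium state, so uniqueness follows. If $f$ is $C^\infty$, existence follows from the upper semicontinuity of entropy \cite{New}.
\end{proof}

\section{Random perturbations of a sequence of diffeomorphisms}\label{s.random}

Choose smooth functions on $N$ whose $2$-jets span the space of $2$-jets at every point, and let $X_1,\dots,X_e$ be their Hamiltonian vector fields. For $t\in\mathbb R^e$, let $R_t$ be the time-one map of $\sum t_iX_i$. The fields $\sum t_iX_i$ realize every divergence-free $1$-jet at every point. In particular, $t\mapsto R_t(w)$ is a submersion at $t=0$ for every $w$ in $N$ or $Y$.

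From now on, $\theta,\theta_1,\theta_2,\dots$ are independent random vectors with the same smooth density, compactly supported in the unit ball of $\mathbb R^e$.

\begin{lemma}\label{l.smooth}
There are $\delta_0,C>0$ with the following property. If $w$ belongs to $Z\in\{N,Y\}$, $|t|\le\delta_0$ and $0<\delta\le\delta_0$, then the law of $R_{t+\delta\theta}(w)$ has a density which is bounded by $C\delta^{-3}$ and is $C\delta^{-4}$-Lipschitz.
\end{lemma}

\begin{proof}
Complete $t\mapsto R_t(w)$ to a coordinate system near $0\in\mathbb R^e$, with bounds uniform in $w$. In these coordinates the density of $t+\delta\theta$ is $O(\delta^{-e})$, its gradient is $O(\delta^{-e-1})$, and its support has diameter $O(\delta)$. Integrate over the $e-\dim Z$ added coordinates.
\end{proof}

This section is devoted to the following statement.

\begin{proposition}\label{p.sequence}
Let $(a_j)_{j\ge1}$ and $(b_j)_{j\ge1}$ be sequences of diffeomorphisms of $N$ which preserve the area form and are bounded in $C^{1+\alpha}$. Let $\delta_j=\varepsilon j^{-\beta}$, with $0<\varepsilon\le\delta_0$ and $\beta>0$. Then there are $t_j\in\mathbb R^e$, with $|t_j|\le\delta_j$, such that the maps $h_j=a_j\circ R_{t_j}\circ b_j$ satisfy:
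\begin{enumerate}
\item their only common invariant probability on $N$ is the area;
\item they have no common invariant probability on $Y$.
\end{enumerate}
\end{proposition}

We start with a regularity result. It compares an average of random maps with its expectation, as is done for random Cayley graphs in \cite{AR}.

\begin{lemma}\label{l.continuous}
Let $t_j=\delta_j\theta_j$ and $Z\in\{N,Y\}$. Almost surely, every probability on $Z$ which is invariant under all $h_j$, $j\ge2$, has a continuous density.
\end{lemma}

\begin{proof}
For $\rho=2^{-n}$ and $z\in Z$, let $\phi_{\rho,z}\ge0$ be a standard mollifier of integral one, supported in $B(z,\rho)$. Thus $\phi_{\rho,z}(w)$ is bounded by $C\rho^{-3}$ and is $C\rho^{-4}$-Lipschitz in $(w,z)$. For a probability $\eta$, the continuous densities $\eta_\rho(z)=\int\phi_{\rho,z}\,d\eta$ converge weakly to $\eta$. It suffices to prove that almost surely, for all large $n$ and all invariant $\eta$,
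\begin{equation}\label{e.cauchy}
\|\eta_\rho-\eta_{\rho/2}\|_\infty\le C\rho^{\alpha/2}.
\end{equation}

Put $\kappa=\alpha/(8\beta)$, fix an integer $L\ge12/\kappa$, and let $K=\lceil\rho^{-\kappa}\rceil$. Then $\delta_j^{-4}\le C\rho^{-\alpha/2}$ for $j\le(L+1)K$. For $1\le l\le L$, consider the random operator
\[
A_l\psi=\frac1K\sum_{j=lK+1}^{(l+1)K}\psi\circ h_j,
\]
and let the deterministic operator $E_l$ be its expectation. Define
\[
\psi^z_0=\phi_{\rho,z}-\phi_{\rho/2,z},\qquad \psi^z_l=(A_l-E_l)\psi^z_{l-1}.
\]
For invariant $\eta$ we have $\int A_l\psi\,d\eta=\int\psi\,d\eta$. Hence
\begin{equation}\label{e.telescope}
\eta_\rho(z)-\eta_{\rho/2}(z)=\int\psi^z_L\,d\eta+\sum_{l=1}^L\int E_l\psi^z_{l-1}\,d\eta .
\end{equation}
The function $\psi^z_l$ is an integral of functions $\psi^z_0\circ k$ against a signed measure of mass at most $2^l$, independent of $z$. Here $k$ ranges over compositions of $l$ maps of the form $a_j\circ R_t\circ b_j$. Since $L$ is fixed, these compositions and their inverses are bounded in $C^{1+\alpha}$. Their actions on $Z$, and the Jacobians of these actions, are therefore uniformly $\alpha$-H\"older.

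We first bound the sum in \eqref{e.telescope}. By Lemma \ref{l.smooth}, for fixed $k$ and $w$, the point $k(h_j(w))$ has an $\alpha$-H\"older density with constant $C\delta_j^{-4}$. The function $\psi_0^z$ has integral zero, has $L^1$ norm at most $2$, and is supported in $B(z,\rho)$. It follows that
\[
\|E_l\psi^z_{l-1}\|_\infty\le C\rho^{-\alpha/2}\rho^\alpha=C\rho^{\alpha/2}.
\]

For the remaining term, let $M_l=\sup_{w,z}|\psi^z_l(w)|$. Fix $(w,z)$ and condition on $A_1,\dots,A_{l-1}$. Then $\psi_l^z(w)$ is the deviation from its mean of an average of $K$ independent variables, each bounded by $M_{l-1}$. By Hoeffding's inequality,
\[
\mathbb P\big(|\psi^z_l(w)|>K^{-1/3}M_{l-1}\big)\le2\exp(-K^{1/3}/2).
\]
Now $\psi^z_l(w)$ is $\alpha$-H\"older in $(w,z)$ with constant $C\rho^{-4}$. Apply the inequality on a $\rho^{6/\alpha}$-dense subset of $Z\times Z$ whose cardinality is polynomial in $1/\rho$. By Borel--Cantelli, almost surely, $M_l\le K^{-1/3}M_{l-1}+\rho$ for all $l\le L$ and all large $n$. Thus
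\[
M_L\le CK^{-L/3}\rho^{-3}+L\rho\le C\rho,
\]
and \eqref{e.cauchy} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sequence}]
Fix $(t_j)_{j\ge2}$ for which Lemma \ref{l.continuous} holds on both spaces. Let $\Gamma$ be the group generated by $(h_j)_{j\ge2}$.

If $A\subset N$ is $\Gamma$-invariant, then $1_A$ agrees almost everywhere with a continuous function. Since $N$ is connected, the area is ergodic. All invariant probabilities on $N$ are absolutely continuous, so (1) follows.

Suppose that $\Gamma$ preserves a probability $\eta$ on $Y$; otherwise any $t_1$ will do. Then $\eta$ has a continuous density and projects to the area. It therefore defines atomless probabilities $\eta_y$ on $\mathbb PT_yN$, which are continuous in $y$ and $\Gamma$-equivariant at every point. Their conformal barycenters \cite{DE} form a continuous $\Gamma$-invariant conformal structure. The rotations of this structure define a flow on $Y$ which commutes with $\Gamma$.

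Let $\eta'$ be any ergodic $\Gamma$-invariant probability on $Y$. Its image under a small rotation is ergodic, and is not singular to $\eta'$ because $\eta'$ has a continuous density. So the two measures coincide. Hence $\eta'$ is rotation invariant and projects to the area, which determines it. We conclude that $\eta$ is the only $\Gamma$-invariant probability on $Y$.

It remains to choose $t_1$ so that $h_1$ does not preserve $\eta$. If $a_1\circ R_t\circ b_1$ preserved $\eta$ for all $|t|\le\delta_1$, then, comparing with $t=0$, all these $R_t$ would preserve $(b_1)_*\eta$. But one of them has a hyperbolic fixed point, and a hyperbolic matrix preserves no atomless probability on the projective line.
\end{proof}

\section{Proof of Proposition \ref{p.dense}}\label{s.dense}

Fix a periodic point $p$ of $g$. A closed path based at $p$ and made of finitely many stable and unstable legs gives, by composition, a \emph{loop holonomy}. Consider the following subsets of $\Sk^2$.
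\begin{itemize}
\item $\mathcal V$: no probability on $Y$ is invariant under all loop holonomies.
\item $\mathcal E$: the measure $m$ is ergodic for every $f^k$, $k\ge1$.
\item $\mathcal W_\lambda$, for $\lambda>0$: every $u$-state has exponent larger than $-\lambda$.
\end{itemize}
Taking weak limits of measures, we see that $\mathcal V$ and $\mathcal W_\lambda$ are open. The set $\mathcal E$ is a $G_\delta$, by the usual characterization of ergodicity through $L^2$ norms of Birkhoff averages.

\subsection{Removing invariant measures}

\begin{lemma}\label{l.loops}
The set $\mathcal V\cap\mathcal E\cap\Sk^r$ is residual in $\Sk^r$.
\end{lemma}

\begin{proof}
We first choose where to perturb. Let $\Lambda\ne B$ be a horseshoe of $g$ containing $p$, and take $z_*\in(W^u(p)\cap W^s(p))\setminus\Lambda$. The set $\Lambda\cup\{g^nz_*:n\ne0\}$ is compact. Let $3d>0$ be its distance to $z_*$.

For $p'\in\Lambda\cap W^u_{loc}(p)$ near $p$, the stable holonomy from $p$ to $z_*$ gives a point $z'\in W^u_{loc}(z_*)\cap W^s(p')$. Fix $n_0$ such that $g^nz'$ is $d$-close to $g^np'$ for all $n\ge n_0$ and all such $p'$. If $p'$ is close enough to $p$, then $g^nz'$ is $d$-close to $g^nz_*$ for all $n\le n_0$. So $z'\in B(z_*,d)$, and no other point of its orbit lies in $B(z_*,2d)$.

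These points $z'$ form a bi-H\"older image of a neighborhood of $p$ in $\Lambda\cap W^u_{loc}(p)$. They therefore carry a probability which gives mass at most $C\rho^s$ to balls of radius $\rho$, for some $s>0$. Put $\rho_j=cj^{-2/s}$, with $c<d$ so small that $\sum_jC(2\rho_j)^s<1$. We can then choose inductively such points $z_j\notin\bigcup_{i<j}B(z_i,2\rho_i)$. The balls $B_j=B(z_j,\rho_j)$ are pairwise disjoint. Let $p_j\in\Lambda$ be the point corresponding to $z_j$.

Take $f\in\Sk^r$, a finite integer $k$ with $2\le k\le r$, and a small $\varepsilon>0$. Apply Proposition \ref{p.sequence} with
\[
a_j=H^u_{p_j,p}\circ H^s_{z_j,p_j},\qquad b_j=H^u_{p,z_j},\qquad\delta_j=\varepsilon\rho_j^{k+1}.
\]
This is allowed because all the legs have bounded length. Let $\beta_j$ be a smooth bump function supported in $B_j$, with $\beta_j(z_j)=1$ and $\|\beta_j\|_{C^k}\le C\rho_j^{-k}$. Set
\[
\tilde f_x=f_x\circ R_{\sum_j\beta_j(x)t_j}.
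\]
Then $\tilde f\in\Sk^k$ is $O(\varepsilon)$-close to $f$ in $C^k$. Truncating the sum gives elements of $\Sk^r$ which converge to $\tilde f$ in $C^k$. As $\mathcal V\cap\mathcal E$ is a countable intersection of $C^2$-open sets, it suffices to show that $\tilde f\in\mathcal V\cap\mathcal E$.

On the orbits of $p$, $p_j$ and $z_j$, the only fiber map which has changed is the one over $z_j$. By \eqref{e.hol}, the holonomy of $\tilde f$ along the loop $p\to z_j\to p_j\to p$ is $a_j\circ R_{t_j}\circ b_j$. Hence $\tilde f\in\mathcal V$, and the area is the only probability on $N$ preserved by all loop holonomies.

Let $A$ be invariant under an iterate of $\tilde f$, with $m(A)>0$. The normalized restriction $\eta$ of $m$ to $A$ projects to $\mu$, because $\mu$ is mixing. By Hopf's argument, $A$ agrees modulo zero with a union of strong stable leaves, and also with a union of strong unstable leaves. Holonomies preserve area, so Theorem \ref{t.AV}(2) applies to this iterate. In the resulting disintegration $\eta_p$ is invariant under loop holonomies, so it is the area. Any point of $B$ can be joined to $p$ by stable and unstable legs. Therefore every $\eta_x$ is the area, and $m(A)=1$.
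\end{proof}

\subsection{Removing negative exponents}

\begin{lemma}\label{l.negative}
For every $\lambda>0$, the set $\mathcal W_{2\lambda}\cap\Sk^r$ is dense in $\Sk^r$.
\end{lemma}

\begin{proof}
Take $f\in\Sk^r$ and a finite integer $k$ with $2\le k\le r$. For large $n$, put $d=e^{-\sqrt n}$ and $\delta=d^{k+1}$. Let $\{x_j\}$ be a maximal $d$-separated subset of $B$. Let $\beta_j$ be smooth bump functions, equal to $1$ on $B(x_j,d)$ and supported in $B(x_j,2d)$, with $\|\beta_j\|_{C^k}\le Cd^{-k}$. Their supports have bounded overlap. Hence the random skew product
\[
\tilde f_x=R_{\delta\sum_j\beta_j(x)\theta_j}\circ f_x
\]
belongs to $\Sk^r$ and is $O(d)$-close to $f$ in $C^k$. In the rest of the proof, sums $S_n$ and holonomies refer to $\tilde f$, and constants do not depend on $n$ or on the $\theta_j$.

In each plaque $P$, let $x$ be the point lying on a fixed stable slice of the rectangle. Let $H^T_{x,x'}$ be the $T$-th approximation of $H^u_{x,x'}$ in \eqref{e.hol}. The function $S_n(x',\cdot)$ is $e^{Cn}$-Lipschitz on $Y$, the approximations converge exponentially, and the holonomies are uniformly H\"older on $Y$. So we can fix $T=C_1n\ge n$ and a deterministic set $Y_n\subset Y$, with at most $e^{C_2n}$ points, with the following property. For each lift $\hP$ of $P$ there is $w\in Y_n$ such that
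\begin{equation}\label{e.net}
|S_n(x',w')-S_n(x',H^T_{x,x'}w)|\le1\quad\text{for all }(x',w')\in\hP.
\end{equation}
Call $x'\in P$ \emph{$w$-contracting} if $S_n(x',H^T_{x,x'}w)\le1-\lambda n$. Let $F(P,w)$ be the $\mu_P$-measure of the set of such points.

Fix an integer $K>C_2/\lambda$. Call $(x'_1,\dots,x'_K)\in P^K$ \emph{separated} if, for each $i$, the ball $B(x'_i,3d)$ contains no point $g^lx$ with $|l|\le T$, and no point $g^lx'_{i'}$ with $|l|\le T$ and $(i',l)\ne(i,0)$.

\begin{claim}
The $\mu_P^K$-measure of the set of non-separated tuples tends to $0$ as $n\to\infty$, uniformly in $P$.
\end{claim}

By (P3) and Fubini, the conditions involving $x$ or an index $i'\ne i$ fail on a set of measure $O(Td^c)$. It remains to consider the points $x'$ with $\mathrm{dist}(g^lx',x')<3d$ for some $0<|l|\le T$. Put $\ell=n^{1/4}$.

If $l\le-\ell$, then $x'$ is within $3d+C\nu^\ell$ of $g^lx$. If $l\ge\ell$, cut $P$ into preimages of plaques under $g^l$. Each piece has diameter at most $C\nu^\ell$, so on it $g^lx'$ must lie in a given ball of radius $3d+C\nu^\ell$. By (P2) and (P3), these two cases contribute $O(T\nu^{c\ell})$. If $|l|<\ell$, the Anosov closing lemma places $x'$ within $Cd$ of a periodic point of period less than $\ell$. There are at most $e^{C\ell}$ such points, so this case contributes $O(e^{C\ell}d^c)$. All three bounds tend to zero, and the claim is proved.

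\begin{claim}
For a separated tuple and $w\in Y_n$, the probability that all the $x_i'$ are $w$-contracting is at most $(C\delta^{-3}e^{-\lambda n})^K$.
\end{claim}

Choose $j_i$ with $x'_i\in B(x_{j_i},d)$, and condition on all variables other than $\theta_{j_1},\dots,\theta_{j_K}$. Among the fiber maps involved in the $K$ events, $\theta_{j_i}$ affects only $\tilde f_{x'_i}$. The events are therefore conditionally independent.

The $i$-th event forces the point $\tilde f_{x_i'}(H^T_{x,x'_i}w)$ to lie in
\[
\{w'\in Y: S_{n-1}(gx'_i,w')\le C-\lambda n\},
\]
and this set is determined by the conditioning. For $A\in\mathrm{SL}(2,\mathbb R)$, the unit vectors $v$ with $\|Av\|\le\tau$ form a set of length at most $C\tau$, because $\|A\|\ge1$. So the set above has volume at most $Ce^{-\lambda n}$. By Lemma \ref{l.smooth}, the conditional density of our point is at most $C\delta^{-3}$. This proves the claim.

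The two claims give, uniformly in $P$,
\[
\mathbb E\Big[\max_{w\in Y_n}F(P,w)^K\Big]\le o(1)+e^{C_2n}(C\delta^{-3}e^{-\lambda n})^K=o(1).
\]
By Fubini, we can choose the $\theta_j$ so that the $\mu$-average of $\max_wF(P,w)$ over plaques is $o(1)$. Let $\hat m$ be any $u$-state of the resulting map. It projects to $\mu$, so (P1) and \eqref{e.net} give $\hat m\{S_n\le-\lambda n\}=o(1)$, uniformly in $\hat m$. As $|S_n|\le Cn$, the exponent $\frac1n\int S_n\,d\hat m$ is at least $-\lambda-o(1)$.
\end{proof}

\subsection{Conclusion}

By Lemmas \ref{l.loops} and \ref{l.negative}, a generic $f\in\Sk^r$ belongs to $\mathcal V\cap\mathcal E$ and has no $u$-state with negative exponent. Suppose that it has a $u$-state $\hat m$ with exponent zero.

The set where the backward Birkhoff averages of $\varphi$ converge to a negative number is invariant, and is a union of lifted plaques. If it had positive measure, the normalized restriction of $\hat m$ to it would be a $u$-state with negative exponent. So the Birkhoff limit of $\varphi$ is nonnegative, and hence zero, almost everywhere. Since the two center exponents add up to zero, both vanish. Then all the exponents of $\hat f$ along $Y$ vanish. Theorem \ref{t.AV}(1) gives a probability on $Y$ which is invariant under all loop holonomies. This contradicts $f\in\mathcal V$.

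Thus a generic $f$ is expanding on average. The same argument over $g^{-1}$ applies to $f^{-1}$, and Proposition \ref{p.dense} follows. \qed

\section{The homoclinic class}\label{s.homoclinic}

In this section we fix a good map $f$ and prove Proposition \ref{p.class}. We first turn expansion on average into estimates along individual orbits.

\begin{lemma}\label{l.tempered}
The measure $m$ is of saddle type. Moreover, there are $\lambda,C>0$ and a $C^2$-neighborhood of $f$ with the following property. For every map $f'$ in this neighborhood, every lifted plaque $\hP$ and every $n\ge0$, the set of $\xi\in\hP$ such that
\begin{equation}\label{e.tempered}
S_l(\xi)-S_k(\xi)\ge\lambda(l-k)-\tfrac{\lambda}{48}|l-n|-C\quad\text{for all }0\le k\le l
\end{equation}
has $\mu_{\hP}$-measure at least $1/2$.
\end{lemma}

\begin{proof}
The $u$-states of $f$ form a compact set, which contains every limit of measures $\frac1n\sum_{k<n}\hat f^k_*\mu_{\hP_n}$. Hence there is $c>0$ such that $\int S_n\,d\mu_{\hP}>cn$ for all $\hP$ and all large $n$. Since holonomies preserve area, this gives $\int\log\|Df^n_x(y)\|\,dm\ge cn$. So $m$ is of saddle type.

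Holonomies commute with the dynamics, and local holonomies have bounded derivatives. Therefore $S_n$ varies by at most a constant $D$ on the $n$-th preimage of any lifted plaque, uniformly in $n$ and in $f'$ near $f$. Fix $n_0$ such that $\int S_{n_0}\,d\mu_{\hP}>D+2$ for all $\hP$. This inequality persists near $f$.

Set $Z_n=\sup_{\hP}\int e^{-sS_n}\,d\mu_{\hP}$. For a small fixed $s>0$, Taylor's formula gives $Z_{n_0}\le e^{-s(D+1)}$. By (P2), $Z_{n+n'}\le e^{sD}Z_nZ_{n'}$. Hence $Z_n\le Ce^{-2s\lambda n}$, with $\lambda=1/(2n_0)$. By (P2) and Markov's inequality,
\[
\mu_{\hP}\{S_l-S_k<\lambda(l-k)-t\}\le Ce^{-s\lambda(l-k)-st}.
\]
Take $t=\frac\lambda{48}|l-n|+C'$ and sum over $k\le l$. The sum is less than $1/2$ when $C'$ is large.
\end{proof}

A \emph{$\delta$-curve} centered at $y$ is a $C^1$ curve in $N$ which extends for length $\delta$ on each side of $y$, and whose unit tangent turns at rate at most $1/\delta$. For fixed $\delta$, these curves form a compact family in the $C^1$ topology.

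\begin{lemma}\label{l.growth}
Given $\chi,C,L>0$, there is $\delta>0$ with the following property. Let $F_0,\dots,F_{n-1}$ be diffeomorphisms of $N$ with Jacobians at most $e^\chi$ and $\|F_k^{\pm1}\|_{C^2}\le L$. Let $\gamma:[-\rho,\rho]\to N$ be a $C^2$ curve with unit speed and curvature at most $1/\rho$. Put $\gamma_k=F_{k-1}\circ\dots\circ F_0\circ\gamma$ and $A_{k,l}=\|\gamma_l'(0)\|/\|\gamma'_k(0)\|$. Assume that
\[
A_{k,l}\ge C^{-1}e^{\chi(l-k)-\chi(n-l)/8}\quad\text{for }0\le k\le l\le n.
\]
If $n$ is large, depending only on $\chi,C,L,\rho$, then $\gamma_n$ contains a $\delta$-curve centered at $\gamma_n(0)$. Its preimage in $\gamma_k$ has length at most $e^{-\chi(n-k)}$.
\end{lemma}

\begin{proof}
Let $a_k=\|\gamma'_{k+1}\|/\|\gamma'_k\|$, and let $\kappa_k$ be the absolute curvature of $\gamma_k$. There is $L'$, depending only on $L$ and $N$, such that
\[
\kappa_{k+1}\le a_k^{-3}(e^\chi\kappa_k+L'),
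\]
and such that the derivative of $\log a_k$ with respect to arclength on $\gamma_k$ is at most $L'(1+\kappa_k)$ in absolute value. Let $I=\{|t|\le2\delta/A_{0,n}\}$. For large $n$ we have $I\subset[-\rho,\rho]$ and $\kappa_0\le e^{\chi n/8}$.

We show by induction on $l\le n$ that
\begin{equation}\label{e.distortion}
\sum_{k<l}|\log a_k(t)-\log a_k(0)|\le\log2\quad\text{for }t\in I.
\end{equation}
Assume \eqref{e.distortion} and let $j\le l$. Then $\gamma_j(I)$ has length at most $8\delta/A_{j,n}\le8C\delta e^{-\chi(n-j)}$. Iterating the curvature inequality gives, on $I$,
\[
\kappa_j\le8C^3e^{3\chi(n-j)/8}\Big(\kappa_0e^{-2\chi j}+L'\sum_{i\ge1}e^{-2\chi i}\Big)\le Ke^{\chi(n-j)/2},
\]
where $K$ depends only on $\chi,C,L'$. So the sum in \eqref{e.distortion} for $l+1$ is at most $8CL'(1+K)\delta\sum_{i\ge0}e^{-\chi i/2}$. This is less than $\log2$ for small $\delta$, which completes the induction.

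At $l=n$, both halves of $\gamma_n(I)$ have length at least $\delta$ and curvature at most $K$. It remains to require $\delta\le\min(1/K,1/(8C))$.
\end{proof}

Fix $R$ larger than the intrinsic diameter of every strong unstable disc lying over a plaque.

\begin{lemma}\label{l.cross}
Let $j\ge1$, and let $\cO$ be the periodic orbit given by Theorem \ref{t.katok} for $f^j$ and $m$. For every $C^1$ curve $\gamma$ in a fiber, $W^{uu}_R(\gamma)$ has a transverse intersection with $W^s(\cO)$.
\end{lemma}

\begin{proof}
We first construct stable curves of uniform size. Suppose that $\xi$ satisfies \eqref{e.tempered} for $f$ with $n=0$, and write $\varepsilon=\lambda/48$. Along its orbit, take positive orthonormal frames whose first vectors are the normalized iterates of a vector spanning $\xi$. In these frames the fiber derivatives are
\[
\begin{pmatrix}a_k&b_k\\0&a_k^{-1}\end{pmatrix},\qquad A_{k,l}:=a_k\cdots a_{l-1}\ge C^{-1}e^{\lambda(l-k)-\varepsilon l}.
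\]
Let $c_k=-\sum_{l\ge k}b_la_l^{-1}A_{k,l}^{-2}$ and $v_k=(c_k,1)$. Then $|c_k|\le Ce^{2\varepsilon k}$, and the derivative sends $v_k$ to $a_k^{-1}v_{k+1}$. So, from time $l$ back to time $k$, the vector $v_l$ is expanded by
\[
A_{k,l}\frac{\|v_k\|}{\|v_l\|}\ge C^{-1}e^{(\lambda-3\varepsilon)(l-k)-3\varepsilon k}.
\]
This is the hypothesis of Lemma \ref{l.growth}, with $\chi=\lambda/2$, for the inverse fiber maps from any time $n$ back to time $0$. Apply that lemma to a geodesic segment of fixed length tangent to $v_n$, and take a limit as $n\to\infty$. We obtain a $\delta$-curve $\sigma_\xi$, centered at the foot point of $\xi$, whose forward iterates shrink exponentially. It is tangent to $v_0$, so its angle with the direction $\xi$ is bounded below. Neither this bound nor $\delta$ depends on $\xi$.

Let $G$ be a set of full $m$-measure on which the statement about discs in Theorem \ref{t.katok} holds. Let $G'$ be the union of the strong stable leaves through $G$. In each rectangle there is a plaque $P_0$ such that $G$ has full measure for $\mu_{P_0}\times\mathrm{area}$. By (P1), and because stable holonomies preserve area, $G'$ has full measure for $\mu_P\times\mathrm{area}$ for \emph{every} plaque $P$.

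Let $\gamma$ lie over $x\in P$, and let $y$ be an interior point of $\gamma$. Extend $T_y\gamma$ to a continuous line field $w$ near $y$. By Fubini, for almost every $y'$ near $y$, almost every point of the lifted plaque through $(x,w(y'))$ lies over $G'$. By Lemma \ref{l.tempered}, one of these points $\xi=(x',H^u_{x,x'}w(y'))$ satisfies \eqref{e.tempered} with $n=0$. Its foot point is in $W^{ss}(z)$ for some $z\in G$, and $\sigma_\xi$ is a curve in the Pesin manifold $W^s(z)$.

The holonomies $H^u_{x,x'}$, $x'\in P$, form a compact family in $C^1$. So, if $y'$ is close enough to $y$, the curves $H^u_{x,x'}(\gamma)$ and $\sigma_\xi$ cross transversely in their fiber. At the crossing point, the tangent space of $W^{uu}_R(\gamma)$ also contains $E^{uu}$, and that of $W^s(z)$ also contains $E^{ss}$. These two manifolds are therefore transverse there. We conclude by the definition of $G$.
\end{proof}

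From now on, $\cO$ is the orbit given by Lemma \ref{l.cross} for $j=1$. We keep the same name for its hyperbolic continuation.

\begin{lemma}\label{l.robust}
The following holds for every $f'$ in a $C^2$-neighborhood of $f$. Let $\hP$ be a lifted plaque and let $\rho,\varepsilon>0$. For each $\xi\in\hP$, let $\gamma_\xi$ be a $C^2$ $\rho$-curve in a center leaf, centered at the foot point of $\xi$ and tangent to $\xi$. Then, for some $\xi$, the manifold $W^{uu}_\varepsilon(\gamma_\xi)$ has a transverse intersection with $W^s(\cO)$.
\end{lemma}

\begin{proof}
Near $f$, the fiber maps and their inverses are bounded in $C^2$, and their Jacobians are at most $e^{\lambda/2}$. Let $\delta$ be given by Lemma \ref{l.growth} for $\chi=\lambda/2$ and the constants of Lemma \ref{l.tempered}. It does not depend on $f'$ or $\rho$.

The $\delta$-curves in fibers form a compact family, and transverse intersections persist. By Lemma \ref{l.cross} and Section \ref{ss.hol}, we can shrink the neighborhood so that $W^{uu}_R(\gamma)$ has a transverse intersection with $W^s(\cO)$ for every $f'$ in it and every $\delta$-curve $\gamma$ in a center leaf of $f'$.

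Now take $n$ large and choose $\xi\in\hP$ satisfying \eqref{e.tempered}. By Lemma \ref{l.growth}, $(f')^n(\gamma_\xi)$ contains a $\delta$-curve $\gamma$. For large $n$ we have $(f')^{-n}(W^{uu}_R(\gamma))\subset W^{uu}_\varepsilon(\gamma_\xi)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.class}]
The statement about $m$ is in Lemma \ref{l.tempered}. Take $f'$ so close to $f$ that Lemma \ref{l.robust} holds for both $f'$ and its inverse. The same orbit $\cO$ serves in both time directions.

Let $U\subset M$ be open and nonempty. Some forward iterate of $U$ contains a neighborhood of a strong unstable disc lying over a full plaque. Lift this disc to $B\times Y$, and apply Lemma \ref{l.robust} to short geodesic segments. We find that $W^s(\cO)$ meets $U$. Hence $W^s(\cO)$ is dense, and by symmetry so is $W^u(\cO)$.

Next, let $q$ be a periodic point of saddle type, and let $U$ be a nonempty open subset of $W^u(q)$. The manifold $W^u(q)$ is $C^2$ and is saturated by strong unstable leaves. Inside its center-unstable leaf it is transverse to the center leaves. It thus meets them in $C^2$ curves, with locally uniform bounds, and the tangent lines of these curves are invariant under unstable holonomies. After iterating $U$ as before, we may apply Lemma \ref{l.robust} to these curves. So $U$ has a transverse intersection with $W^s(\cO)$.

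Together with the symmetric statement, this shows that every periodic orbit of saddle type is homoclinically related to $\cO$. Taking $q\in\cO$, we also see that transverse homoclinic points are dense in $W^u(\cO)$. So the homoclinic class is $M$.

It remains to pass from orbits to points. Let $j$ be the period of $\cO$. Apply Lemma \ref{l.cross} for this $j$, in both time directions, to the center curves in the invariant manifolds of the points of $\cO$. These points are fixed by $f^j$, and the lemma shows that they are all homoclinically related to one orbit of $f^j$. By the inclination lemma, $W^u(q)$ and $W^s(q')$ have a transverse intersection for all $q,q'\in\cO$. These finitely many intersections persist for $f'$ close to $f$.

By the inclination lemma again, the same property holds for all periodic points $q,q'$ of saddle type of $f'$. Moreover, the stable and unstable manifolds of each single point of $\cO$ are dense. One more application of the inclination lemma shows that $f'$ is topologically mixing.
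\end{proof}

\end{document}
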